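\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{Inheritance of variance bounding without conductance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pihat}{\hat{\pi}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\Norm}[1]{\left\|{#1}\right\|}
\newcommand{\setD}{\mathcal{D}}
\newcommand{\setX}{\mathcal{X}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\asvar}{\mathsf{var}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\PDA}{\tilde{\mathsf{P}}}
\newcommand{\PMH}{\mathsf{P}}
\newcommand{\alphaDA}{\tilde{\alpha}}

\begin{document}
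\maketitle

\begin{abstract}
Screening the proposals of a Metropolis--Hastings algorithm with a cheap approximation to the target saves computation, but can leave some square-integrable functions with an infinite asymptotic variance. Sherlock and Lee gave conditions that prevent this. Their main theorem says that variance bounding passes from one propose-accept-reject kernel to another if the accepted moves of the second dominate a multiple of those of the first, apart from moves whose probability can be made uniformly small. Their proof compares conductances, and relies on Cheeger's inequality and on the spectral characterisation of variance bounding.

We obtain the theorem by applying the Cauchy--Schwarz inequality to a single step of the chain. The proof is self-contained and uses neither Cheeger's inequality, nor the spectral theorem, nor reversibility. For reversible kernels we also give a sharp, linear bound on the inherited spectral gap.
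\end{abstract}

\textbf{AMS:} Primary: 60J10; Secondary: 65C40; 47A35

\section{Introduction}
\label{sect.intro}

The cost of a Metropolis--Hastings (MH) algorithm is often dominated by evaluations of the target density, $\pi$. A delayed-acceptance (DA) algorithm \citep{CF2005} avoids many of these by first testing each proposal against a cheap surrogate, $\pihat$. It pays for this with extra rejections, and one would like to know that these do not ruin the resulting estimates.

Let $X_1,X_2,\dots$ be a stationary Markov chain with kernel $P$ and marginal distribution $\pi$. Following \cite{RR2008} and \cite{SL2022}, we call $P$ \emph{variance bounding} if the limit
\[
\asvar(h,P):=\lim_{n\rightarrow\infty}\frac1n\Var\left[\sum_{i=1}^n h(X_i)\right]
\]
exists and is finite for every $h\in L^2(\pi)$. Requiring a uniform bound $\asvar(h,P)\le K\Var_\pi[h]$ defines the same class of kernels; see Proposition \ref{prop.equiv}.

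Among reversible kernels, variance bounding is preserved when the probability of every move is increased, or is reduced by at most a constant factor \citep{Peskun1973,Tierney1998,RR2008}. This is not enough for delayed acceptance with an unbounded error $\log(\pihat/\pi)$, and \cite{BGLR2019} give a Gaussian example in which the DA kernel loses its parent's geometric ergodicity. Theorem 1 of \cite{SL2022}, from which that article derives its sufficient conditions for inheritance, allows the comparison to fail on moves of uniformly small probability. Its proof, the only one of which we are aware, passes from variance bounding to a spectral gap, then to a positive conductance, compares the two conductances, and returns by the same route. The passage to and from the gap is Theorem 14 of \cite{RR2008}, which is proved with spectral measures. The return from conductance to the gap is the hard direction of Cheeger's inequality \citep{LS1988}.

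We show that the detour through conductance is unnecessary. A kernel fails to be variance bounding exactly when there are centred functions of unit norm that barely change in one step. Under the hypotheses of the theorem, a function that barely changes under the second kernel is almost fixed by the first; this is Lemma \ref{lemma.step}, and its proof is one use of Cauchy--Schwarz on each of two sets. The characterisation itself takes two short paragraphs to prove, so no result on Markov chains needs to be quoted.

Several earlier arguments are related. The division of the moves into two sets comes from \cite{SL2022}. The closest comparison at the level of functions is in \citet[Proposition 33 and Remark 34 of the arXiv version]{ALPW2022}, where a Dirichlet form is split according to whether or not a minorisation holds. There the remainder is bounded using the oscillation of the function, and the outcome is a weak Poincar\'e inequality; here it is bounded using the $L^2$ norm and can be absorbed. \cite{RS2018} and \cite{KR2026} absorb a uniformly small escape probability in a similar way when restricting a reversible chain to a subset. The quantity $c(P)$ in \eqref{eqn.gaps} is the spectral gap of \cite{Chatterjee2023}, who relates it to the convergence of ergodic averages on finite spaces, and the iterated Poincar\'e gap of \cite{HL2024}. Finally, we claim no novelty for Proposition \ref{prop.equiv}: it combines the averaging argument from the uniform ergodic theorem \citep[e.g.][]{Lin1974} with the martingale decomposition of \cite{GL1978}; see also \cite{CL2026}.

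Section \ref{sect.backg} sets out the notation and the characterisation of variance bounding. Section \ref{sect.generic} contains the one-step inequality, the theorem, and a sharper bound for reversible kernels. Section \ref{sect.results} recovers the sufficient conditions for delayed acceptance, and a discussion follows. Proofs that are not given in the text are in Appendix \ref{sect.proofs}.

\section{Background and notation}
\label{sect.backg}

The statespace is a measurable set $\setX\subseteq\mathbb{R}^d$, and densities are taken with respect to Lebesgue measure. We write $|x|$ for the Euclidean norm, $\langle\cdot,\cdot\rangle$ and $\Norm{\cdot}$ for the inner product and norm of $L^2(\pi)$, and $L^2_0(\pi)$ for the subspace of functions with mean zero.

\subsection{Propose-accept-reject kernels}

A \emph{propose-accept-reject} kernel with proposal density $q$ and acceptance probability $\alpha$ has the form
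\[
P(x,\md y)=q(x,y)\alpha(x,y)\,\md y+\left[1-\int q(x,z)\alpha(x,z)\,\md z\right]\delta_x(\md y).
\]
It \emph{targets} $\pi$ if $\pi$ is invariant for $P$. It is \emph{reversible} if $\pi(x)q(x,y)\alpha(x,y)$ is symmetric in $(x,y)$ almost everywhere. The rejection term contributes nothing to the integral of a function that vanishes at $y=x$.

\subsection{Key terminology and equivalences}

Any kernel $P$ that leaves $\pi$ invariant acts as a contraction on $L_0^2(\pi)$ through $Pf(x)=\int f(y)P(x,\md y)$. Denote the root-mean-square change in $f$ over one step from $x$ by
\[
J_Pf(x):=\left\{\int[f(x)-f(y)]^2P(x,\md y)\right\}^{1/2},
\]
and the Dirichlet form by $\Dir_P(f):=\langle f,f-Pf\rangle$. Expanding the square and using invariance,
\begin{equation}
\label{eqn.J}
\Norm{J_Pf}^2=2\Dir_P(f)\le 4\Norm{f}^2.
\end{equation}
With both infima taken over $f\in L_0^2(\pi)$ such that $\Norm{f}=1$, set
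\begin{equation}
\label{eqn.gaps}
c(P):=\inf\Norm{f-Pf}
\qquad\mbox{and}\qquad
\Gap(P):=\inf\Dir_P(f).
\end{equation}
For a reversible kernel, $\Gap(P)$ is the right spectral gap.

\begin{proposition}
\label{prop.equiv}
For any Markov kernel $P$ that leaves $\pi$ invariant,
\[
P\mbox{ is variance bounding}\iff c(P)>0\iff\Gap(P)>0.
\]
When these hold, $\asvar(h,P)\le 2\Var_\pi[h]/\Gap(P)$ for all $h\in L^2(\pi)$.
\end{proposition}

For reversible kernels these equivalences are also immediate from Theorem 14 of \cite{RR2008}, since $c(P)^2/2\le\Gap(P)\le c(P)$. The direct proof in Section \ref{sect.prove.equiv} covers all kernels.

\section{Variance bounding: inheritance}
\label{sect.generic}

The hypothesis of the theorem concerns the following relation between two kernels.

\begin{definition}
\label{defn.dominates}
Let $P_A$ and $P_B$ be propose-accept-reject kernels that target $\pi$, with proposal densities $q_A,q_B$ and acceptance probabilities $\alpha_A,\alpha_B$. Write $a:=q_A\alpha_A$ and $b:=q_B\alpha_B$. For $\epsilon,\delta>0$, we say that $P_B$ \emph{$(\epsilon,\delta)$-dominates} $P_A$ if $\pi$-almost every $x$ has a measurable set $\setD(x)\subseteq\setX$ with
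\begin{equation}
\label{eqn.outside}
\int_{\setD(x)^c}a(x,y)\,\md y\le\epsilon
\end{equation}
and
\begin{equation}
\label{eqn.inside}
b(x,y)\ge\delta\,a(x,y)\quad\mbox{for all }y\in\setD(x).
\end{equation}
\end{definition}

The next lemma, proved in Section \ref{sect.prove.step}, is the only place where the two kernels are compared. Its first term accounts for the moves into $\setD(x)$ and its second for the remainder.

\begin{lemma}
\label{lemma.step}
If $P_B$ $(\epsilon,\delta)$-dominates $P_A$ then, for every $f\in L^2(\pi)$,
\[
\Norm{f-P_Af}\le\sqrt{2\Dir_{P_B}(f)/\delta}+2\sqrt{\epsilon}\,\Norm{f}.
\]
\end{lemma}

Suppose that $P_A$ is variance bounding, so that $c:=c(P_A)>0$ by Proposition \ref{prop.equiv}, and that $P_B$ $(c^2/16,\delta)$-dominates $P_A$ for some $\delta>0$. For $f\in L_0^2(\pi)$ with $\Norm{f}=1$, Lemma \ref{lemma.step} gives
\[
c\le\sqrt{2\Dir_{P_B}(f)/\delta}+c/2.
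\]
Hence $\Gap(P_B)\ge\delta c^2/8>0$, and $P_B$ is variance bounding by Proposition \ref{prop.equiv}. This proves:

\begin{theorem}[{\citealp[Theorem 1]{SL2022}}]
\label{thrm.main}
Let $P_A$ and $P_B$ be propose-accept-reject kernels, not necessarily reversible, that target $\pi$. Suppose that to each $\epsilon>0$ there corresponds a $\delta>0$ for which $P_B$ $(\epsilon,\delta)$-dominates $P_A$. Then $P_B$ is variance bounding whenever $P_A$ is.
\end{theorem}

Reversibility is not needed for the theorem, but it improves the constant.

\begin{proposition}
\label{prop.sharp}
If $P_A$ and $P_B$ are reversible and $P_B$ $(\epsilon,\delta)$-dominates $P_A$, then
\begin{equation}
\label{eqn.sharp}
\Gap(P_B)\ge\delta\left[\Gap(P_A)-2\epsilon\right].
\end{equation}
\end{proposition}

For comparison, let $t$ be the right-hand side of \eqref{eqn.sharp}, and suppose that $t>0$. The conductance bound $\kappa_B\ge\delta(\kappa_A-\epsilon)$ of \cite{SL2022}, combined with Cheeger's inequalities $\kappa^2/2\le\Gap\le2\kappa$, gives $\Gap(P_B)\ge t^2/8$. Proposition \ref{prop.sharp} gives $t$, which cannot be improved.

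\begin{example}
\label{example.sharp}
Let $\pi$ be uniform on $[0,2)$, and fix $0<\epsilon<p\le1/2$ and $0<\delta\le1$. Let $q_A(x,y)=q_B(x,y)$ equal $1-p$ when $x$ and $y$ lie in the same half of the interval, and $p$ otherwise. Let $\setD(x)^c$ consist of those $y$ in the opposite half to $x$ for which $x-y$ is within $\epsilon/(2p)$ of an integer. Take $\alpha_A=1$, and take $\alpha_B(x,y)=\delta$ for $y\in\setD(x)$ and $0$ otherwise. Then the hypotheses of Proposition \ref{prop.sharp} hold and \eqref{eqn.sharp} is an equality.
\end{example}

\section{Application to delayed-acceptance kernels}
\label{sect.results}

\subsection{Key definitions and properties}

Let $\pihat$ be a density that is positive wherever $\pi$ is, and set $w:=\log(\pihat/\pi)$ on $\{\pi>0\}$. The MH kernel $\PMH$ and the DA kernel $\PDA$ share a proposal density $q$, and both are reversible. Only pairs $(x,y)$ for which $\pi(x)q(x,y)$ and $\pi(y)q(y,x)$ are both positive need be considered, as neither chain makes any other move from $\{\pi>0\}$. For such pairs put
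\[
u:=\log\frac{\pihat(y)}{\pihat(x)},\qquad
\Delta:=\log\frac{q(y,x)}{q(x,y)},\qquad
s_1:=u+\Delta,\qquad
s_2:=w(x)-w(y).
\]
The acceptance probabilities of $\PMH$ and $\PDA$ are $\alpha=1\wedge e^{s_1+s_2}$ and $\alphaDA=(1\wedge e^{s_1})(1\wedge e^{s_2})$. Checking the possible signs of $s_1$ and $s_2$ shows that
\[
\alphaDA=e^{-\ell}\alpha,
\qquad\mbox{where}\qquad
\ell(x,y):=\begin{cases}|s_1|\wedge|s_2|&\mbox{if }s_1s_2<0,\\0&\mbox{otherwise.}\end{cases}
\]
Set $\ell=0$ at all remaining pairs. Theorem \ref{thrm.main}, with $\setD(x)=\{y:\ell(x,y)\le m\}$ and $\delta=e^{-m}$, now gives Corollary 1 of \cite{SL2022} in the following form.

\begin{corollary}
\label{cor.da}
Suppose that each $\epsilon>0$ has an $m<\infty$ such that
\[
\int_{\{y:\,\ell(x,y)>m\}}q(x,y)\,\md y\le\epsilon
\quad\mbox{for $\pi$-almost all }x.
\]
Then $\PDA$ is variance bounding whenever $\PMH$ is.
\end{corollary}

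\subsection{Sufficient conditions for inheritance}

The first two notions below are those of \cite{SL2022}; the third abbreviates their growth conditions.

\begin{definition}
The proposal is \emph{uniformly local} if $\sup_x\int_{|y-x|\ge r}q(x,y)\,\md y\rightarrow0$ as $r\rightarrow\infty$. The surrogate has \emph{heavy tails} if, for some $r_*$, $\pihat(x)\le\pihat(y)$ implies $w(x)\ge w(y)$ whenever $|x|,|y|>r_*$. A function $F(x,y)$ is \emph{controlled} if each $r$ has an $H_r<\infty$ such that, for $\pi$-almost all $x$, $|F(x,y)|\le H_r$ whenever $|y-x|<r$ and $\ell(x,y)>0$.
\end{definition}

\begin{corollary}
\label{cor.cases}
If $\PMH$ is variance bounding, then so is $\PDA$ in each of these cases:
\begin{enumerate}
\item[(i)] $w$ is bounded;
\item[(ii)] $q$ is uniformly local and $s_2$ is controlled;
\item[(iii)] $q$ is uniformly local, $\Delta$ is controlled, $\pihat$ has heavy tails, and $w$ is bounded on bounded sets.
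\end{enumerate}
\end{corollary}

These are Corollary 2, Corollary 3 and Theorem 3 of \cite{SL2022}, with the hypotheses in the form that their proofs use. In particular, a growth bound at radius $r$ applies throughout the ball of radius $r$, and continuity of the densities is needed only to make $w$ locally bounded, as it is when $\pi$ and $\pihat$ are positive and continuous on $\mathbb{R}^d$.

\section{Discussion}

Condition \eqref{eqn.outside} limits the exceptional moves out of each state, but says nothing about those into it. A conductance is unaffected by this asymmetry because it counts only the flow out of a set. The quantity $f(x)-P_Af(x)$ has the same virtue, and is defined for every $f\in L^2(\pi)$. There is therefore no need to pass from sets back to functions, which was the role of Cheeger's inequality. The proof of Theorem \ref{thrm.main} also makes no real use of densities: it holds on any measurable space if $a(x,y)\md y$ and $b(x,y)\md y$ are replaced by the sub-probability kernels of accepted moves, with \eqref{eqn.inside} read as an inequality between measures on $\setD(x)$.

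The conductance argument keeps one advantage. For reversible kernels it can work from a single $\epsilon<\kappa_A$, whereas Proposition \ref{prop.sharp} needs $\epsilon<\Gap(P_A)/2$, which may be more restrictive. The difference does not affect Theorem \ref{thrm.main} or its corollaries, where every $\epsilon>0$ is available.

\appendix

\section{Proofs of results}
\label{sect.proofs}

Theorem \ref{thrm.main} depends only on Sections \ref{sect.prove.step} and \ref{sect.prove.equiv}.

\subsection{Proofs of results in Section \ref{sect.generic}}

\subsubsection{Proof of Lemma \ref{lemma.step}}
\label{sect.prove.step}

For $\pi$-almost every $x$,
\begin{align*}
|f(x)-P_Af(x)|
&\le\int_{\setD(x)}|f(x)-f(y)|\,a(x,y)\,\md y+\int_{\setD(x)^c}|f(x)-f(y)|\,a(x,y)\,\md y\\
&\le\delta^{-1/2}J_{P_B}f(x)+\epsilon^{1/2}J_{P_A}f(x).
\end{align*}
The second line is Cauchy--Schwarz for the measure $a(x,y)\md y$. On $\setD(x)$ this measure has mass at most $1$ and is bounded by $\delta^{-1}b(x,y)\md y$, and on $\setD(x)^c$ it has mass at most $\epsilon$. Take $L^2(\pi)$ norms of the first and last expressions, neither of which involves $\setD(x)$, and apply \eqref{eqn.J}. $\square$

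\subsubsection{Proof of Proposition \ref{prop.sharp}}

Let $\rho:=\max(a-b/\delta,0)$. Then $\rho\le a$ and $\rho(x,\cdot)$ vanishes on $\setD(x)$, so $\int\rho(x,y)\md y\le\epsilon$ for $\pi$-almost all $x$. Reversibility of both kernels makes $\pi(x)\rho(x,y)$ symmetric almost everywhere. Since $a\le b/\delta+\rho$ and $\frac12[f(x)-f(y)]^2\le f(x)^2+f(y)^2$, \eqref{eqn.J} gives
\[
\Dir_{P_A}(f)\le\frac{\Dir_{P_B}(f)}{\delta}+\iint[f(x)^2+f(y)^2]\,\pi(x)\rho(x,y)\,\md y\,\md x
\le\frac{\Dir_{P_B}(f)}{\delta}+2\epsilon\Norm{f}^2.
\]
Take the infimum over $f\in L_0^2(\pi)$ with $\Norm{f}=1$. $\square$

\subsubsection{Proof of Example \ref{example.sharp}}

Both $a$ and $b$ are symmetric, $b=\delta a$ on $\setD(x)$, and $\setD(x)^c$ has length $\epsilon/p$, so the hypotheses hold. Let $f=1$ on $[0,1)$ and $f=-1$ on $[1,2)$. Then $P_Af=(1-2p)f$, and $P_A$ annihilates the orthogonal complement of $f$ in $L_0^2(\pi)$; thus $\Gap(P_A)=2p$. From any state, $P_B$ changes half with probability $\delta(p-\epsilon)$. Hence $\Gap(P_B)\le\Dir_{P_B}(f)=2\delta(p-\epsilon)$, which is the right-hand side of \eqref{eqn.sharp}. $\square$

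\subsection{Proofs of results in Section \ref{sect.backg}}

\subsubsection{Proof of Proposition \ref{prop.equiv}}
\label{sect.prove.equiv}

\emph{Variance bounding implies $c(P)>0$.}
Define $T_n:=n^{-1/2}\sum_{k=0}^{n-1}P^k$ on $L_0^2(\pi)$. Since $T_nf(X_1)$ is the conditional expectation of $n^{-1/2}\sum_{i=1}^nf(X_i)$ given $X_1$, we have $\Norm{T_nf}^2\le n^{-1}\Var[\sum_{i=1}^nf(X_i)]$, which is bounded in $n$ for each $f$. By the uniform boundedness principle, $\sup_n\Norm{T_n}<\infty$, so we may fix $n$ with $n^{-1/2}\Norm{T_n}\le1/2$. Telescoping gives $\Norm{f-P^kf}\le k\Norm{f-Pf}$, and therefore
\[
\Norm{f}\le\Norm{\frac1n\sum_{k=0}^{n-1}P^kf}+\frac1n\sum_{k=0}^{n-1}\Norm{f-P^kf}
\le\frac12\Norm{f}+\frac n2\Norm{f-Pf}.
\]
Thus $c(P)\ge1/n$.

\medskip\noindent
\emph{$c(P)>0$ implies $\Gap(P)>0$.}
By Cauchy--Schwarz, $|f-Pf|\le J_Pf$, so \eqref{eqn.J} gives $c(P)^2\le2\Gap(P)$.

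\medskip\noindent
\emph{$\Gap(P)>0$ implies variance bounding.}
Let $M:=(I+P)/2$. Expanding the square and using $\Norm{Pf}\le\Norm{f}$ gives $\Norm{Mf}^2\le\Norm{f}^2-\Dir_P(f)/2$, so $\Norm{M}<1$ on $L_0^2(\pi)$. Hence $I-P=2(I-M)$ is invertible there. Given $h\in L^2(\pi)$, which we may assume to be centred, write $h=g-Pg$ with $g\in L_0^2(\pi)$. Then
\[
\sum_{i=1}^nh(X_i)=\sum_{i=1}^n\left[g(X_{i+1})-Pg(X_i)\right]+g(X_1)-g(X_{n+1}).
\]
The bracketed terms are martingale differences, so they are uncorrelated, and each has variance $\Norm{g}^2-\Norm{Pg}^2$. The remainder has $L^2$ norm at most $2\Norm{g}$. So $\asvar(h,P)$ exists and equals $\Norm{g}^2-\Norm{Pg}^2<\infty$.

\medskip\noindent
For the stated bound, this variance is $2\langle g,h\rangle-\Norm{h}^2\le2\Norm{g}\Norm{h}$, while $\Gap(P)\Norm{g}^2\le\langle g,h\rangle$ gives $\Norm{g}\le\Norm{h}/\Gap(P)$. $\square$

\subsection{Proofs of results in Section \ref{sect.results}}

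\subsubsection{Proof of Corollary \ref{cor.cases}}

In case (i), $\ell\le|s_2|\le2\sup|w|$ and Corollary \ref{cor.da} applies. In the other cases $q$ is uniformly local, so it suffices to fix $r$ and bound $\ell(x,y)$ by a constant for $\pi$-almost all $x$ and all $y$ with $|y-x|<r$. We may assume that $\ell(x,y)>0$, that is, $s_1s_2<0$.

In case (ii), $\ell\le|s_2|\le H_r$.

In case (iii), if $|x|\wedge|y|\le r_*$ then both points lie within $r_*+r$ of the origin, and $\ell\le|s_2|\le2\sup_{|z|\le r_*+r}|w(z)|$. Otherwise the heavy-tail condition, applied to $(x,y)$ and to $(y,x)$, gives $us_2\ge0$. Since $s_1s_2<0$, it follows that $us_1\le0$, and so
\[
\ell\le|s_1|\le|s_1-u|=|\Delta|\le H_r.\qquad\square
\]

\end{document}
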